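\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Dctf}{D_{\mathrm{ctf}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dimtot}{dimtot}
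\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[A short proof of Saito's conjecture]{A short proof of Saito's conjecture on characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the cohomological characteristic class of a constructible \'etale sheaf is the class of the intersection of its characteristic cycle with the zero section. This conjecture of Saito was proved by Yang and Zhao for smooth quasi-projective varieties, and by Saito, Xiong and Yang for closed subschemes of smooth varieties. Our proof covers the latter generality.

We pull the characteristic class back, without loss of information, to a quasi-affine family of \'etale charts. There a single Artin--Schreier twist localizes it to a cycle, whose coefficients are given by the Milnor formula.
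\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Fix a perfect field $k$ of characteristic $p>0$ and a finite local ring $\Lambda$ of residue characteristic $\ell\ne p$. Let $\iota:Y\to X$ be a closed immersion of separated $k$-schemes of finite type, with $X$ smooth, and let $\cK_Y$ be the dualizing complex of $Y$. A complex $\cF\in\Dctf(Y,\Lambda)$ has two characteristic classes. The first, $C_{Y/k}(\cF)\in H^0(Y,\cK_Y)$, is the trace of the identity of $\cF$, studied by Abbes and Saito \cite{AS07} after \cite[Expos\'e III]{SGA5}. The second comes from the characteristic cycle, which Saito \cite{Sai17a} constructed on Beilinson's singular support \cite{Bei16}. It is the intersection
\[
cc_Y(\cF)=0_X^!\,CC(\iota_*\cF)\in \mathrm{CH}_0(Y)
\]
with the zero section $0_X:X\to T^*X$, that is, the part of dimension zero of the class in \cite[Definition 6.7]{Sai17a}.

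\begin{conjecture}[Saito, {\cite[Conjecture 6.8.1]{Sai17a}}]\label{conj}
The cycle class map $\cl:\mathrm{CH}_0(Y)\to H^0(Y,\cK_Y)$ sends $cc_Y(\cF)$ to $C_{Y/k}(\cF)$.
\end{conjecture}

The case where $Y=X$ is smooth and quasi-projective is the main theorem of Yang and Zhao \cite{YZ25}. The general case was recently obtained by Saito, Xiong and Yang \cite{SXY26}. The purpose of this article is to give a simpler proof of both results.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For all $\iota:Y\to X$ and $\cF$ as above,
\begin{equation}
C_{Y/k}(\cF)=\cl(cc_Y(\cF))\quad\text{in}\quad H^0(Y,\cK_Y).
\end{equation}
\end{theorem}

\subsection{}
Yang and Zhao argue by induction on the dimension, using pencils and blow-up formulas for both classes. The inductive step needs their theory of non-acyclicity classes and a fibration formula proved with $\infty$-categories. Saito, Xiong and Yang, continuing \cite{Sai26}, construct a complex $\mu\mathcal Hom(\cF,\cF)$ on $T^*X$ by specialization and Fourier transform, and bound its support by means of the Radon transform. They identify the resulting class with the characteristic cycle first for tame sheaves on curves, then for all sheaves on curves by the Katz--Gabber theorem, and finally in general by Lefschetz pencils and a push-forward formula.

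The proof below needs none of these steps. Besides the basic properties of singular supports and the Milnor formula defining $CC$, its inputs are classical theorems on nearby cycles and Laumon's formula for the rank of the local Fourier transform. They are stated in Sections \ref{sec:nearby} and \ref{sec:classes}. We do not recover the other results of the two papers, such as the fibration formula or the determination of the support of $\mu\mathcal Hom(\cF,\cF)$.

\subsection{}
Suppose that $X$ has pure dimension $d$, and regard $\cF$ as a complex on $X$. By a \emph{family of functions} on $X$ we mean an \'etale morphism $(q,\pi):J\to X\times B$, with $B$ smooth, together with a function $f:J\to\bA^1$. The differential of $f$ along the fibres $J_b$ of $\pi$ is a morphism $\theta:J\to T^*X$. Let $Z\subseteq J$ be the inverse image of the singular support.

The characteristic class is a composition $\delta_*\Lambda\to\cF\boxtimes D\cF\to\delta_*\cK_X$, where $\delta$ is the diagonal. We pull this sequence back to $J\times_BJ$, tensor it with the Artin--Schreier sheaf of $t(f(x)-f(y))$, and take nearby cycles at $t=\infty$. The outer terms do not change, because the twist is trivial on the diagonal. Along the diagonal, the middle term becomes zero outside $Z$. This leads to the following statement.

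\begin{theorem}[Proposition \ref{prop:loc} and Theorem \ref{thm:local}]\label{thm:intro-loc}
The class $q^*C_{Y/k}(\cF)$ lifts to a class $c_f(\cF)\in H^{2d}_Z(J,\Lambda(d))$ with the following property. If $b\in B(\bar k)$ and $x$ is an isolated point of $Z_b$, then the restriction of $c_f(\cF)$ to $J_b$ has multiplicity $-\dimtot R\Phi_x(\cF|_{J_b},f|_{J_b})$ at $x$.
\end{theorem}

It remains to find a family which contains many functions and for which $q^*$ is injective. For $X\subseteq\bP^n$, start from
\[
J_0=\{(x,H)\in X\times\check\bP^n : x\notin H\}.
\]
This variety is quasi-affine and is an $\bA^n$-bundle over $X$. We use all cubic polynomials in a system of affine coordinates on it. Then $Z$ has pure codimension $d$, so $c_f(\cF)$ is a cycle with coefficients in $\Lambda$. By Theorem \ref{thm:intro-loc} and the Milnor formula, this cycle is $\theta^*CC(\cF)$. Restricting to the zero polynomial gives Theorem \ref{thm:intro}. If $X$ is not quasi-projective, only the construction of $J_0$ changes.

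\subsection{}
Several ideas are borrowed. Refining the characteristic class by applying a functor to $\cF\boxtimes D\cF$ goes back to Kashiwara and Schapira \cite[Chapter IX]{KS90}. It is also the starting point of \cite{Sai26,SXY26}, where coefficients are likewise compared through purity and the Milnor formula. The Artin--Schreier deformation is due to Laumon \cite{Lau87}, inspired by Witten. Abe applied it to characteristic cycles and to traces \cite{Abe22,Abe24}, and Yang and Zhao follow him in proving their cohomological Milnor formula, of which Theorem \ref{thm:local} is an analogue. In \cite{Abe22}, deformations along families of local functions are glued by $\infty$-categorical methods. The variety $J_0$ comes from Jouanolou's trick \cite{Jou73}. What we add is the use of $J_0$ as a family of charts on which the twist of $\cF\boxtimes D\cF$ is globally defined. Nothing then has to be glued, and the support estimate is immediate.

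\subsection{}
Section \ref{sec:nearby} computes the nearby cycles of an Artin--Schreier twist. Section \ref{sec:classes} collects what we need about the two characteristic classes. Theorem \ref{thm:intro-loc} is proved in Section \ref{sec:loc}, the family is constructed in Section \ref{sec:family}, and Section \ref{sec:main} concludes.

\subsection*{Notation and Conventions}
\begin{enumerate}
\item A \emph{variety} is a separated $k$-scheme of finite type. For a variety $a:W\to\Spec k$ we put $\cK_W=a^!\Lambda$ and $D=R\mathcal Hom(-,\cK_W)$. All functors are derived, and evident pull-backs are often omitted.
\item For a closed subset $Z\subseteq W$, we write $\Lambda_Z$ for the direct image of the constant sheaf on $Z$. Thus $H^0_Z(W,\cA)=\Hom(\Lambda_Z,\cA)$.
\item The residue field of $\Lambda$ is $\Lambda_0$. The invariants $\rank$ and $\dimtot=\rank+\Sw$ of a complex are alternating sums, computed after applying $-\otimes_\Lambda\Lambda_0$.
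\item In Sections \ref{sec:nearby} and \ref{sec:loc} we assume that $\Lambda$ contains a root of $1+T+\dots+T^{p-1}$. It defines a character $\mathbb F_p\to\Lambda^\times$, and hence an Artin--Schreier sheaf $\cL(g)$ of rank one for every function $g$. We have canonically $\cL(0)=\Lambda$ and $\cL(g+g')=\cL(g)\otimes\cL(g')$.
\end{enumerate}

\section{Twisted nearby cycles}\label{sec:nearby}

\subsection{}\label{sub:psi}
A class in $H^0(Y,\cK_Y)$ may vanish over $\bar k$ without being zero. We therefore need nearby cycles defined over $k$.

Let $E$ be the fraction field of the henselization of the $t$-line $\bP^1_k$ at $t=\infty$, and let $\bar E\supseteq\bar k$ be an algebraic closure. The surjection $\mathrm{Aut}(\bar E/E)\to\mathrm{Gal}(\bar k/k)$ has a continuous homomorphic section. Indeed, the subgroup fixing a compatible system of roots $t^{1/n}$, $p\nmid n$, is an extension of $\mathrm{Gal}(\bar k/k)$ by a pro-$p$ group. This extension splits because $\mathrm{cd}_p(k)\le1$ \cite[I.3.4 and II.2.2]{Ser94}.

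Let $E'\subseteq\bar E$ be the field fixed by such a section, so that $E'\otimes_k\bar k=\bar E$. Let $S$ be the spectrum of the valuation ring of $E'$. It has closed point $s=\Spec k$ and generic point $\eta=\Spec E'$. For a variety $W$, with inclusions $i:W\to W\times S$ and $j:W_\eta\to W\times S$, put
\[
\Psi=i^*j_*:D^+(W_\eta,\Lambda)\to D^+(W,\Lambda).
\]
This functor commutes with the extension from $(k,S)$ to $(\bar k,S_{\bar k})$, and over $\bar k$ it is the usual nearby cycle functor. It has the following standard properties.
\begin{itemize}
\item[(N1)] For $\cA\in\Dctf(W,\Lambda)$, the natural map $\cA\to\Psi(\cA|_{W_\eta})$ is an isomorphism \cite[Th.\ finitude, 2.16]{SGA4h}.
\item[(N2)] $\Psi$ commutes with proper direct image and with \'etale pull-back. For any morphism $g$ there is a natural map $g^*\Psi\to\Psi g^*$. There are also associative and commutative cup products $\Psi\cG\otimes\Psi\cG'\to\Psi(\cG\otimes\cG')$. These maps are compatible with each other and with (N1).
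\item[(N3)] Let $k=\bar k$. Then $\Psi$ preserves $\Dctf$ and commutes with $-\otimes_\Lambda\Lambda_0$ (cf.\ \cite[Th.\ finitude, 3.2]{SGA4h}). For $\cG,\cG'$ in $\Dctf$, the map $\Psi\cG\boxtimes\Psi\cG'\to\Psi(\cG\boxtimes\cG')$ given by (N2) is an isomorphism (Gabber, \cite[Th\'eor\`eme 4.7]{Ill94}; see also \cite[Section 3]{LZ22}).
\end{itemize}

The next lemma is a known form of stationary phase; see \cite[Section 6]{Abe22} and \cite[Section 6]{YZ25}. We include a proof, which follows these sources and \cite[2.4.4]{KL85}. We write $R\Phi_w(\cH,h)$ for the stalk at $w$ of the vanishing cycles of $\cH$ with respect to a function $h$.

\begin{lemma}\label{lem:phase}
Assume $k=\bar k$. Let $W$ be a variety, $h:W\to\bA^1$ a function, $w\in W$ a closed point and $\cH\in\Dctf(W,\Lambda)$.
\begin{itemize}
\item[(1)] If $h$ is locally acyclic relatively to $\cH$ near $w$, then $\Psi(\cH\otimes\cL(th))_w=0$.
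\item[(2)] In general, $\rank\Psi(\cH\otimes\cL(th))_w=-\dimtot R\Phi_w(\cH,h)$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\eta$ is a geometric point, adding a constant to $h$ does not change $\cL(th)$. So let $h(w)=0$. Let $z$ be the coordinate on $\bA^1$ and consider the strict localizations
\[
\begin{CD}
(W\times S)_{(w,s)} @>{\tilde h}>> \tilde T=(\bA^1\times S)_{(0,s)}\\
@VVV @VVV\\
W_{(w)} @>{h_{(w)}}>> T=\bA^1_{(0)}.
\end{CD}
\]
Put $\cN=h_{(w)*}\cH$. Its closed stalk is $\cN_0=\cH_w$, and its geometric generic stalk $\cN_{\bar\xi}$ is the stalk at $w$ of the nearby cycles for $h$. Hence $\cN$ is constructible, and $R\Phi_w(\cH,h)$ is the cone of $\cN_0\to\cN_{\bar\xi}$.

The base change map $\cN|_{\tilde T}\to\tilde h_*\cH$ is an isomorphism. Indeed, by \cite[Th\'eor\`eme 2.1]{Org06} such local direct images commute with every base change after a modification of the base, and the smooth curve $\bA^1$ needs no modification. (For isolated singularities, the only case we use, see also \cite[Proposition 2.8]{Sai17a}.) Since $\cL(tz)$ is locally free on $\tilde T_\eta$, the projection formula gives
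\begin{equation}\label{eq:Theta}
\Psi(\cH\otimes\cL(th))_w=\Theta(\cN),\qquad\text{where}\quad \Theta(-)=R\Gamma(\tilde T_\eta,-\otimes\cL(tz)).
\end{equation}

(1) Here $\cN$ is constant with perfect value $\cH_w$, so it is enough to show that $\Psi(\cL(tz))=0$ on $\bA^1$. Choose $\tau\in\mathcal O(S)$ with $\tau^p=1/t$, and define a finite morphism $\rho:\bA^1_S\to\bA^1_S$ by $z=v^p-\tau^{p-1}v$. Over $\eta$ this is the covering $(v/\tau)^p-v/\tau=tz$, and over $s$ it is radicial. Therefore
\[
\bigoplus_{a\in\mathbb F_p}\Psi(\cL(atz))=\Psi(\rho_{\eta*}\Lambda)=\rho_{s*}\Lambda=\Lambda.
\]
The summand with $a=0$ is already $\Lambda$, so the others vanish.

(2) We may assume that $\Lambda$ is a field. If $\mathcal M$ is supported at $0\in T$, then $\Theta(\mathcal M)=\mathcal M_0$. If $\mathcal M$ is the extension by zero of a constructible sheaf $M$ on the generic point of $T$, then $\Theta(\mathcal M)$ is concentrated in degree $1$. Its cohomology there is the local Fourier transform of $M$, which has dimension $\rank M+\Sw M$ (\cite[2.4.2.2 and 2.4.3]{Lau87}; for finite coefficients, \cite[Appendix B]{AS10}). By additivity,
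\[
\rank\Theta(\cN)=\rank\cN_0-\dimtot\cN_{\bar\xi}=-\dimtot R\Phi_w(\cH,h).\qedhere
\]
\end{proof}

\section{Characteristic class and characteristic cycle}\label{sec:classes}

\subsection{}\label{sub:class}
From now on $X$ is a smooth variety of pure dimension $d$, so that $\cK_X=\Lambda(d)[2d]$, and $\cF\in\Dctf(X,\Lambda)$ is supported on a closed subscheme $\iota:Y\to X$. Let $\delta:X\to X\times X$ be the diagonal and let
\[
\gamma:\delta_*\Lambda=\delta_!\delta^!\pr_1^!\Lambda\to\pr_1^!\Lambda=\pr_2^*\cK_X
\]
be its class. For $x\in X(k)$, the restriction of $\gamma$ to $\{x\}\times X$ is the class $[x]:\Lambda_{\{x\}}\to\cK_X$. For a complex $\cG$ on $X$, put
\[
\gamma_\cG:\delta_*\cG=\pr_1^*\cG\otimes\delta_*\Lambda\xrightarrow{1\otimes\gamma}\cG\boxtimes\cK_X.
\]
Under the identification $\cG\boxtimes\cK_X=\pr_1^!\cG$, this is the adjunction map $\delta_!\delta^!\pr_1^!\cG\to\pr_1^!\cG$.

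The evaluation $\ev:D\cF\otimes\cF\to\cK_X$ induces an isomorphism \cite[Expos\'e III, (3.1.1)]{SGA5}
\begin{equation}\label{eq:kernel}
\cF\boxtimes D\cF\xrightarrow{\ \sim\ }R\mathcal Hom(\pr_2^*\cF,\pr_1^!\cF).
\end{equation}
Through it, the identity of $\cF$ defines a morphism $u:\delta_*\Lambda\to\cF\boxtimes D\cF$. Explicitly, $u$ is the unique morphism such that
\begin{equation}\label{eq:triangle}
\Bigl(\delta_*\cF=\delta_*\Lambda\otimes\pr_2^*\cF\xrightarrow{u\otimes1}\cF\boxtimes(D\cF\otimes\cF)\xrightarrow{1\boxtimes\ev}\cF\boxtimes\cK_X\Bigr)=\gamma_\cF .
\end{equation}
Let $e:\cF\boxtimes D\cF\to\delta_*\cK_X$ be the adjoint of $\cF\otimes D\cF\simeq D\cF\otimes\cF\xrightarrow{\ev}\cK_X$. By definition \cite[Definition 2.1.1]{AS07}, $e\circ u=\delta_*C_{X/k}(\cF)$.

The class $C_{Y/k}(\cF)$ is defined by the same construction on $Y$. By duality for $\iota$, the isomorphism \eqref{eq:kernel} is the direct image of its analogue on $Y\times Y$, and $\ev$ is the evaluation on $Y$ followed by $\iota_*\cK_Y\to\cK_X$. Hence $u$ is the composition of $\delta_*\Lambda\to\delta_*\Lambda_Y$ with the morphism $u_Y:\delta_*\Lambda_Y\to\cF\boxtimes D\cF$ given by the identity of $\cF|_Y$, and
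\begin{equation}\label{eq:CY}
e\circ u_Y=\delta_*C_{Y/k}(\cF).
\end{equation}
Here we identify $H^0(Y,\cK_Y)=\Hom(\Lambda_Y,\cK_X)=H^{2d}_Y(X,\Lambda(d))$.

\subsection{}\label{sub:SS}
The singular support $SS(\cF)$ and the characteristic cycle $CC(\cF)$ depend only on $\cF\otimes_\Lambda\Lambda_0$. They are unchanged by extension of $\Lambda_0$ and commute with passage to $\bar k$. We use three facts about them.
\begin{itemize}
\item[(S1)] $SS(\cF)\subseteq T^*X$ is a closed conical subset of pure dimension $d$ lying over $Y$. If $r:W\to X$ is smooth and $h:W\to\bA^1$ is a function whose differential avoids the closed subset $W\times_XSS(\cF)$ of $T^*W$, then $h$ is locally acyclic relatively to $r^*\cF$ \cite[1.3]{Bei16}.
\item[(S2)] $SS(\cF\boxtimes\cF')\subseteq SS(\cF)\times SS(\cF')$ for $\cF'\in\Dctf(X,\Lambda)$ \cite[Theorem 2.2]{Sai17b}.
\item[(S3)] $CC(\cF)$ is a $\mathbb Z$-linear combination of the components of $SS(\cF)$ satisfying the Milnor formula \cite[Theorems 5.9 and 5.18]{Sai17a}. Namely, let $k=\bar k$, let $U\to X$ be \'etale, and let $f:U\to\bA^1$ be a function such that $df$ avoids $SS(\cF)$ outside a closed point $x$. Then
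\[
-\dimtot R\Phi_x(\cF|_U,f)=(CC(\cF),df)_{T^*U,x}.
\]
\end{itemize}
We put $C=SS(\cF)\cup SS(D\cF)$. It is closed, conical, of pure dimension $d$, and lies over $Y$. (The two sets are in fact equal, but we do not need this.)

\subsection{}\label{sub:cycle}
We also use the usual properties of cycle classes with supports on smooth varieties (cf.\ \cite[Cycle]{SGA4h}). They are compatible with rational equivalence, with flat pull-back, and with restriction to a smooth subvariety meeting the cycle properly. If $Z$ is closed of pure codimension $d$ in a smooth variety $J$, then by purity
\begin{equation}\label{eq:purity}
H^{2d}_Z(J,\Lambda(d))=\bigoplus_a\Lambda\cdot\cl(Z_a)
\end{equation}
is free on the irreducible components $Z_a$ of $Z$. As $k$ is perfect, this group injects into the corresponding group over $\bar k$.

\section{Localized characteristic class}\label{sec:loc}

\subsection{}\label{sub:mu}
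Consider a family of functions on $X$, that is, morphisms of smooth varieties
\[
X\times B\xleftarrow{\ (q,\pi)\ }J\xrightarrow{\ f\ }\bA^1
\]
with $(q,\pi)$ \'etale. The section $d_{J/B}f$ of $\Omega^1_{J/B}=q^*\Omega^1_X$ defines a morphism $\theta:J\to T^*X$ over $X$. Put $Z=\theta^{-1}(C)$, a closed subset of $q^{-1}(Y)$.

The diagonal $\Delta(J)$ is open in $J\times_{X\times B}J$, which is closed in $J\times_BJ$. Let $W\subseteq J\times_BJ$ be the open subscheme obtained by removing $(J\times_{X\times B}J)\setminus\Delta(J)$. Put
\[
r=q\times q:W\to X\times X,\qquad h=f\circ\pr_1-f\circ\pr_2:W\to\bA^1.
\]
Then $W$ is \'etale over $X\times X\times B$, so $r$ is smooth, and $r^{-1}(\delta(X))=\Delta(J)$. Define a functor
\begin{equation}\label{eq:mu}
\mu:\Dctf(X\times X,\Lambda)\to D^+(J,\Lambda),\qquad \mu(\cH)=\Delta^*\Psi(r^*\cH\otimes\cL(th)).
\end{equation}
Let $\cA\in\Dctf(X,\Lambda)$. Since $h\circ\Delta=0$, we have $r^*\delta_*\cA\otimes\cL(th)=\Delta_*q^*\cA$ on $W_\eta$. So (N1) gives an identification, functorial in $\cA$,
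\begin{equation}\label{eq:mudelta}
\mu(\delta_*\cA)=q^*\cA.
\end{equation}

\begin{lemma}\label{lem:support}
The complex $\mu(\cF\boxtimes D\cF)$ is supported on $Z$.
\end{lemma}

\begin{proof}
We may assume $k=\bar k$. By constructibility it suffices to consider a closed point $x\in J\setminus Z$. The cotangent space of $W$ at $\Delta(x)$ is $T^*_{q(x)}X\oplus T^*_{q(x)}X\oplus T^*_{\pi(x)}B$, and the first component of $dh$ is $\theta(x)\notin SS(\cF)$. By (S2) and (S1), $h$ is locally acyclic relatively to $r^*(\cF\boxtimes D\cF)$ near $\Delta(x)$. Now apply Lemma \ref{lem:phase}.(1).
\end{proof}

\begin{definition}\label{def:loc}
By \eqref{eq:mudelta} and Lemma \ref{lem:support}, the morphism $\mu(u):\Lambda_J\to\mu(\cF\boxtimes D\cF)$ factors uniquely through $\Lambda_Z$. The \emph{localized characteristic class} $c_f(\cF)\in H^{2d}_Z(J,\Lambda(d))$ is the composition
\[
\Lambda_Z\to\mu(\cF\boxtimes D\cF)\xrightarrow{\mu(e)}q^*\cK_X=\Lambda(d)[2d].
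\]
\end{definition}

\begin{proposition}\label{prop:loc}
With the notation above, the following hold.
\begin{itemize}
\item[(1)] The image of $c_f(\cF)$ in $H^{2d}_{q^{-1}(Y)}(J,\Lambda(d))$ is $q^*C_{Y/k}(\cF)$.
\item[(2)] The formation of $c_f(\cF)$ commutes with passage to $\bar k$, with restriction to an open subset of $J$, and with restriction to the fibre $J_b$ over a point $b\in B(k)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The morphism $\mu(u)$ also factors uniquely through $\Lambda_{q^{-1}(Y)}$. So the composition $\Lambda_{q^{-1}(Y)}\to\Lambda_Z\to\mu(\cF\boxtimes D\cF)$ equals $\mu(u_Y)$. By \eqref{eq:CY} and \eqref{eq:mudelta}, $\mu(e)\circ\mu(u_Y)=q^*C_{Y/k}(\cF)$.

(2) The functor $\mu$ itself commutes with the first two operations. Let $g:J_b\to J$ be the inclusion, and let $\mu_b$ be the functor attached to $f|_{J_b}$, viewed as a family over $\Spec k$. By (N2) there is a natural transformation $g^*\mu\to\mu_b$, which is the identity on the objects \eqref{eq:mudelta}. We get a commutative diagram
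\[
\begin{CD}
\Lambda_{J_b} @>{g^*\mu(u)}>> g^*\mu(\cF\boxtimes D\cF) @>{g^*\mu(e)}>> \cK_{J_b}\\
@| @VVV @|\\
\Lambda_{J_b} @>{\mu_b(u)}>> \mu_b(\cF\boxtimes D\cF) @>{\mu_b(e)}>> \cK_{J_b}.
\end{CD}
\]
Both middle terms are supported on $Z_b$. By uniqueness of the factorizations, the diagram still commutes when $\Lambda_{J_b}$ is replaced by $\Lambda_{Z_b}$.
\end{proof}

We now compute the class at an isolated point. The argument is a local version of the fact that nearby cycles preserve traces; compare \cite[Proposition 1.3.5]{Var07} and, for the monoidal point of view, \cite[Section 3]{LZ22}.

\begin{theorem}\label{thm:local}
Assume that $k=\bar k$, that $B=\Spec k$ and that $Z=\{x\}$ is a closed point. Then
\begin{equation}
c_f(\cF)=-\dimtot R\Phi_x(q^*\cF,f)\cdot[x]\quad\text{in}\quad H^{2d}_{\{x\}}(J,\Lambda(d))=\Lambda\cdot[x].
\end{equation}
\end{theorem}

\begin{proof}
Here $q$ is \'etale, and $r^*u$, $r^*e$ are the restrictions to $W\subseteq J\times J$ of the corresponding maps for $q^*\cF$. So we may assume $J=X$ and $W=X\times X$. Put
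\[
\cG=\cF\otimes\cL(tf),\qquad \cG'=D\cF\otimes\cL(-tf),\qquad \cA=\Psi\cG,\qquad\cA'=\Psi\cG'.
\]
By (S1) and Lemma \ref{lem:phase}.(1), $\cA$ and $\cA'$ are supported at $x$. Their stalks $P$ and $P'$ at $x$ are perfect complexes. By Lemma \ref{lem:phase}.(2), it suffices to prove that $c_f(\cF)=\rank P\cdot[x]$.

We have $\cG\boxtimes\cG'=(\cF\boxtimes D\cF)\otimes\cL(th)$ and $\cG'\otimes\cG=D\cF\otimes\cF$. Thus $u$ and $\ev$ give morphisms $\delta_*\Lambda\to\cG\boxtimes\cG'$ and $\cG'\otimes\cG\to\cK_X$ over $\eta$. Tensoring \eqref{eq:triangle} with $\pr_1^*\cL(tf)$ shows that they satisfy \eqref{eq:triangle} with $(\cG,\cG')$ in place of $(\cF,D\cF)$. By (N1)--(N3) they induce
\[
\bar u:\delta_*\Lambda\to\Psi(\cG\boxtimes\cG')\simeq\cA\boxtimes\cA',\qquad
\overline{\ev}:\cA'\otimes\cA\to\Psi(\cG'\otimes\cG)\to\cK_X.
\]
By naturality and associativity of cup products, the diagram
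\[
\begin{CD}
\delta_*\Lambda\otimes\pr_2^*\cA @>{\bar u\otimes1}>> \cA\boxtimes(\cA'\otimes\cA) @>{1\boxtimes\overline{\ev}}>> \cA\boxtimes\cK_X\\
@V{\simeq}VV @VVV @VV{\simeq}V\\
\Psi(\delta_*\Lambda\otimes\pr_2^*\cG) @>>> \Psi(\cG\boxtimes(\cG'\otimes\cG)) @>>> \Psi(\cG\boxtimes\cK_X)
\end{CD}
\]
commutes. Its left vertical arrow is $\delta_*\Psi\cG\simeq\Psi\delta_*\cG$, and its bottom row is $\Psi(\gamma_\cG)$. The cup product $\pr_1^*\cA\otimes\cH\to\Psi(\pr_1^*\cG\otimes\cH)$ is natural in $\cH\in\Dctf(X\times X,\Lambda)$. Applying this to $\gamma$, we see that the outer vertical arrows identify $\gamma_\cA$ with $\Psi(\gamma_\cG)$. Hence
\begin{equation}\label{eq:triangleA}
(1\boxtimes\overline{\ev})\circ(\bar u\otimes1)=\gamma_\cA.
\end{equation}

Since $\cA$ and $\cA'$ are supported at $x$, the map $\bar u$ amounts to a map $u_0:\Lambda\to P\otimes P'$, and $\overline{\ev}=[x]\circ e_0$ for a unique $e_0:P'\otimes P\to\Lambda$. Under $\mu(\cF\boxtimes D\cF)\simeq\cA\otimes\cA'$, the map $\mu(u)$ is $\delta^*\bar u$, and $\mu(e)$ is the symmetry followed by $\overline{\ev}$. So $c_f(\cF)$ is $[x]$ multiplied by the scalar
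\begin{equation}\label{eq:scalar}
\Lambda\xrightarrow{u_0}P\otimes P'\simeq P'\otimes P\xrightarrow{e_0}\Lambda.
\end{equation}
The map $P'\to P^\vee$ adjoint to $e_0$ carries $u_0$ to the element $\alpha=(1\otimes e_0)\circ(u_0\otimes1)$ of $H^0(P\otimes P^\vee)=\mathrm{End}(P)$, and \eqref{eq:scalar} is the trace of $\alpha$.

Finally, the restriction of \eqref{eq:triangleA} to $\{x\}\times X$ reads $(1_P\otimes[x])\circ\alpha=1_P\otimes[x]$. The map $1_P\otimes[x]:P\otimes\Lambda_{\{x\}}\to P\otimes\cK_X$ becomes an isomorphism after applying $R\Gamma_{\{x\}}(X,-)$. So $\alpha$ is the identity, and its trace is $\rank P$.
\end{proof}

\section{A large family of functions}\label{sec:family}

\begin{lemma}\label{lem:jou}
There exist a smooth variety $B_0$, a quasi-affine variety $J_0$ and an \'etale morphism $(q_0,\pi_0):J_0\to X\times B_0$ such that
\[
q_0^*:H^{2d}_Y(X,\Lambda(d))\to H^{2d}_{q_0^{-1}(Y)}(J_0,\Lambda(d))
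\]
is injective.
\end{lemma}

\begin{proof}
If $\rho$ is a Zariski locally trivial bundle of affine spaces, then $\Lambda\simeq\rho_*\Lambda$. Hence $\rho^*$ is bijective on cohomology with supports.

Suppose first that $X$ is a locally closed subscheme of $\bP^n$. Take $B_0=\check\bP^n$ and $J_0=\{(x,H):x\notin H\}$, which is open in $X\times B_0$. The incidence divisor in $\bP^n\times\check\bP^n$ is ample, so its complement is affine and $J_0$ is quasi-affine. The projection $q_0$ is an $\bA^n$-bundle. This settles the quasi-projective case.

In general we start from Thomason's form of Jouanolou's trick \cite[Proposition 4.4]{Wei89}, which we recall. We may assume $X$ connected. Cover it by finitely many non-empty affine open subsets $X_i$. As $X$ is smooth and separated, $X\setminus X_i$ is the zero locus of a section $s_i$ of a line bundle $L_i$. Let $B_1$ be the subscheme of the total space of $\bigoplus L_i^{-1}$ defined by $\sum a_is_i=1$. It is a bundle of affine spaces over $X$. The functions $a_is_i$ on $B_1$ generate the unit ideal, and the locus $a_is_i\neq0$ is a principal open subset of the affine scheme $B_1\times_XX_i$. So $B_1$ is affine.

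Choose a vector bundle $\mathcal E$ on $B_1$ such that $\Omega^1_{B_1/X}\oplus\mathcal E$ is free, and put $B_0=\Spec\mathrm{Sym}\,\mathcal E$. Then $B_0$ is affine, $\Omega^1_{B_0/X}$ is free of some rank $m$, and the projection $\rho:B_0\to X$ induces a bijection on cohomology with supports. The ideal $I$ of the diagonal in $B_0\times B_0$ surjects onto $\Omega^1_{B_0/X}$; let $g_1,\dots,g_m\in I$ lift a basis. The morphism $\rho\times1:B_0\times B_0\to X\times B_0$ is smooth of relative dimension $m$. By the Jacobian criterion, its restriction to $\{g_1=\dots=g_m=0\}$ is \'etale along the diagonal. Let $J_0$ be the \'etale locus of this restriction. It is quasi-affine, and the diagonal $\sigma:B_0\to J_0$ satisfies $q_0\sigma=\rho$. Thus $\sigma^*q_0^*$ is bijective and $q_0^*$ is injective.
\end{proof}

\subsection{}\label{sub:family}
Choose an immersion $J_0\to\bA^N$, and let $V$ be the affine space of polynomials of degree at most $3$ on $\bA^N$. We obtain a family of functions on $X$ by setting
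\begin{equation}\label{eq:family}
B=B_0\times V,\qquad J=J_0\times V,\qquad f(y,v)=v(y).
\end{equation}
Define $\theta$ and $Z$ as in \ref{sub:mu}. The next lemma says that the fibres $J_b$ detect every component of $Z$. Inseparable degrees enter in the same way in Saito's construction of $CC$ \cite[Section 5]{Sai17a}.

\begin{lemma}\label{lem:generic}
Consider the family \eqref{eq:family} after base change to $\bar k$.
\begin{itemize}
\item[(1)] $Z$ has pure codimension $d$ in $J$.
\item[(2)] Every irreducible component $Z_a$ of $Z$ contains a closed point $x$, lying on no other component, at which $Z_a$ meets the fibre $J_{\pi(x)}$ properly with multiplicity a power of $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y\ne y'$ be closed points of $\bA^N$, and let $\lambda$ be an affine-linear function with $\lambda(y)=1$ and $\lambda(y')=0$. The products of $\lambda^2$ with affine-linear functions have arbitrary $1$-jet at $y$ and zero $1$-jet at $y'$. Hence, for distinct closed points $y,y'$ of $J_0$, the relative differential gives a surjection
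\begin{equation}\label{eq:jets}
V\to T^*_{q_0(y)}X\oplus T^*_{q_0(y')}X.
\end{equation}
In the same way $V\to T^*_{q_0(y)}X$ is surjective for every $y$.

(1) The morphism $\theta$ is the surjection of vector bundles $J_0\times V\to J_0\times_XT^*X$ followed by a base change of $q_0$. So $\theta$ is smooth, and $Z=\theta^{-1}(C)$ has pure codimension $d$.

(2) We may assume that $B$ is connected, of dimension $n$ say. Then $\dim Z_a=n$ by (1). By \eqref{eq:jets}, the argument of (1) shows that
\[
\theta\times\theta:(J\times_BJ)\setminus\Delta(J)\to T^*X\times T^*X
\]
is smooth. As $J\times_BJ$ has dimension $n+2d$ and $C\times C$ has codimension $2d$, we get $\dim(Z\times_BZ)\le n$. If the generic fibre of $Z_a\to\overline{\pi(Z_a)}$ has dimension $m$, then $\dim(Z_a\times_BZ_a)\ge n+m$. So $m=0$, and $Z_a\to B$ is dominant and generically finite.

Let $p^\nu$ be its inseparable degree. There is a smooth dense open subset of $Z_a$, disjoint from the other components, on which $\pi$ is a finite flat radicial morphism of degree $p^\nu$ followed by an \'etale morphism. Let $x$ be any closed point of this subset. Then $x$ is an isolated point of the scheme $Z_a\cap J_{\pi(x)}$, of length $p^\nu$. This length is the intersection multiplicity, since both subvarieties are smooth at $x$.
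\end{proof}

\section{Application: Saito's conjecture}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $Y$ be a closed subscheme of a smooth variety $X$ over a perfect field $k$ of characteristic $p>0$, and let $\Lambda$ be a finite local ring of residue characteristic $\ell\neq p$. For every $\cF\in\Dctf(Y,\Lambda)$,
\[
C_{Y/k}(\cF)=\cl(cc_Y(\cF))\quad\text{in}\quad H^0(Y,\cK_Y).
\]
In particular, the equality holds on every smooth quasi-projective variety.
\end{theorem}

\begin{proof}
We may assume that $X$ has pure dimension $d$, and we regard $\cF$ as a complex on $X$. Let $\Lambda'$ be a local factor of $\Lambda[T]/(1+T+\dots+T^{p-1})$. It is a finite free $\Lambda$-module having $\Lambda$ as a direct summand, so extension of coefficients to $\Lambda'$ is injective on $H^0(Y,\cK_Y)$. Both classes are compatible with this extension. We may therefore replace $\Lambda$ by $\Lambda'$ and use the results of Section \ref{sec:loc}.

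Take the family \eqref{eq:family}, and put $\kappa=\cl(CC(\cF))\in H^{2d}_C(T^*X,\Lambda(d))$. We claim that
\begin{equation}\label{eq:compare}
c_f(\cF)=\theta^*\kappa\quad\text{in}\quad H^{2d}_Z(J,\Lambda(d)).
\end{equation}
By Lemma \ref{lem:generic}.(1), \ref{sub:cycle} and Proposition \ref{prop:loc}.(2), this can be checked over $\bar k$. There \eqref{eq:purity} lets us write
\[
c_f(\cF)-\theta^*\kappa=\sum_a n_a\,\cl(Z_a),\qquad n_a\in\Lambda.
\]
Fix $a$, choose $x\in Z_a$ as in Lemma \ref{lem:generic}.(2), and let $U$ be an open neighbourhood of $x$ in $J_{\pi(x)}$ with $U\cap Z=\{x\}$. Restrict the last equality to $H^{2d}_{\{x\}}(U,\Lambda(d))=\Lambda$. By Proposition \ref{prop:loc}.(2) and Theorem \ref{thm:local}, the class $c_f(\cF)$ becomes $-\dimtot R\Phi_x(\cF|_U,f|_U)$. Since $\theta|_U$ is given by the section $d(f|_U)$, the class $\theta^*\kappa$ becomes $(CC(\cF),d(f|_U))_{T^*U,x}$. These two numbers agree by (S3). The right-hand side becomes $n_ap^\nu$ for some $\nu\geq0$. As $p$ is invertible in $\Lambda$, we get $n_a=0$. This proves \eqref{eq:compare}.

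We return to $k$. Enlarge the support in \eqref{eq:compare} to $q^{-1}(Y)$ and restrict to $J_0\times\{0\}\subseteq J$, on which $\theta=0_X\circ q_0$. By Proposition \ref{prop:loc}.(1),
\[
q_0^*C_{Y/k}(\cF)=q_0^*0_X^*\kappa\quad\text{in}\quad H^{2d}_{q_0^{-1}(Y)}(J_0,\Lambda(d)).
\]
Lemma \ref{lem:jou} then gives $C_{Y/k}(\cF)=0_X^*\kappa$ in $H^{2d}_Y(X,\Lambda(d))$. By the definition of $0_X^!$, the cycle $CC(\cF)$ is rationally equivalent on $T^*X\times_XY$ to the flat pull-back of $cc_Y(\cF)$. Hence $0_X^*\kappa=\cl(cc_Y(\cF))$, and the theorem follows.
\end{proof}

\end{document}
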